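\documentclass[12pt]{amsart}
\usepackage{amssymb}
\makeatletter
\renewcommand{\thesubsection}{\thesection(\@roman\c@subsection)}
\makeatother
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}
\title[A short proof of the mod $p$ vanishing theorem]{A short proof of the mod $p$ vanishing theorem for Seiberg-Witten invariants}
\author{Claude}
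\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nakamura's mod $p$ vanishing theorem for Seiberg-Witten invariants of $4$-manifolds with $\Z_p$-actions, for every prime $p$ and every $b_1$.
The proof does not use Furuta's finite dimensional approximation.
It works directly with the parametrized moduli space by which the invariants are defined.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the divisibility of the Seiberg-Witten invariants of a $4$-manifold on which a cyclic group of prime order $p$ acts.
F.~Fang \cite{Fang} found that, when $b_1=0$, an upper bound on the equivariant index of the Dirac operator forces the invariant to vanish modulo $p$.
His argument applies equivariant $K$-theory to Furuta's finite dimensional approximation \cite{Furuta}.
N.~Nakamura \cite{N1} replaced $K$-theory by a dimension count on fixed point sets, and obtained a more general theorem, valid for every $b_1$.
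For $b_1=0$ there are later developments.
W.~Chen \cite{Chen} treats cyclic groups of any order by Fang's method, while Nakamura \cite{N2} and D.~Baraglia \cite{Bar} prove congruences and localization formulae involving the invariant solutions.

Each of these works starts from an equivariant finite dimensional approximation, and this is the heaviest part of the proof in \cite{N1}.
The approximation must be built equivariantly over the Jacobian torus, by means of smoothed spectral projections and an auxiliary equivariantly trivial bundle.
One must then know that it is proper and that it computes the Seiberg-Witten invariant.
Our purpose is to prove Nakamura's theorem without it.
The only results we quote from gauge theory are the textbook facts used to define the invariant, none of which involves a group action on the manifold.

We first fix notation.
Let $G=\Z_p$ with generator $g$, let $\zeta=\exp(2\pi i/p)$, and let $\C_j$ be the line on which $g$ acts by $\zeta^j$.
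Let $G$ act smoothly on a closed connected oriented $4$-manifold $X$, preserving the orientation and a Riemannian metric.
Write $b_1^G$ and $b_+^G$ for the dimensions of the invariant parts of $H^1(X;\R)$ and $H^+(X;\R)$.
Let $c$ be a {\it $G$-equivariant} $\Spinc$-structure, that is, one with a lift of the $G$-action on the frame bundle.
Denote its spinor bundles by $S^\pm$, and fix an invariant connection $A_0$ on $L=\det S^+$.
The Dirac operator $D_{A_0}$ has complex index $\frac18(c_1(L)^2-\Sign(X))$, and the virtual dimension of the moduli space is
\begin{equation}\label{eq:d}
d(c)=2\ind_\C D_{A_0}-(1-b_1+b_+).
\end{equation}

Suppose that $X^G$ contains a point $x_0$.
Let $\G_0$ be the group of gauge transformations $u\colon X\to \mathrm{U}(1)$ with $u(x_0)=1$; it acts freely on connections.
The group $G$ acts on the Jacobian torus $J=(A_0+i\ker d)/\G_0$.
Let $J_0,\dots,J_K$ be the components of $J^G$, with $[A_0]\in J_0$.
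For $[A]\in J_l$, there is a unique $u\in\G_0$ such that $\gamma=ug$ fixes $A$.
Then $\gamma^p$ lies in $\G_0$ and fixes $A$, so $\gamma^p=1$.
Define $k_j^l$ to be the complex index of $D_A$ on the $\zeta^j$-eigenspaces of $\gamma$.
Thus $\sum_j k_j^l\C_j$ is the restriction to $[A]$ of the $G$-index of the family of Dirac operators over $J$, and it depends only on $l$.

If $X^G=\emptyset$, the definition of $k_j^l$ is modified as in \cite[\S3(iv)]{N1}.
In that case we use only the numbers $k_j^0$, which are still given by $\ind_G D_{A_0}=\sum_j k_j^0\C_j$.

\begin{Theorem}[{\cite[Theorem 1.2]{N1}}]\label{thm:main}
Let $X$ and $c$ be as above, with $b_+\geq2$, $b_+^G\geq1$ and $d(c)=2m$ for an integer $m\geq0$.
Suppose that there are non-negative integers $d_0,\dots,d_{p-1}$ with sum $m$ such that
\begin{equation}\label{eq:ineq}
2k_j^l<2d_j+1-b_1^G+b_+^G\qquad\text{for all $j$ and $l$.}
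\end{equation}
Then $\SW_X(c)\equiv0\pmod p$.
\end{Theorem}

There is a companion statement for involutions of {\it odd type}, where $g$ is lifted to an automorphism $\hat g$ of $c$ with $\hat g^2=-1$.
Here $k_1^l$ and $k_3^l$ are defined in the same way, from the eigenvalues $i$ and $-i$ of $u\hat g$.
We shall see that it is a formal consequence of Theorem~\ref{thm:main}.

\begin{Theorem}[{\cite[Theorem 1.8]{N1}}]\label{thm:odd}
Let $G=\Z_2$ act with odd type, and let $b_+\geq2$, $b_+^G\geq1$ and $d(c)=2m$.
If non-negative integers $d_1,d_3$ with sum $m$ satisfy \eqref{eq:ineq} for $j=1,3$ and all $l$, then $\SW_X(c)$ is even.
\end{Theorem}

The idea of the proof is that only a neighborhood of one compact moduli space matters.
We let the perturbing $2$-form range over a small ball in a finite dimensional representation of $G$.
By the implicit function theorem, the exact solutions then form a finite dimensional $G$-manifold $N$, and the definition of $\SW_X(c)$ exhibits it as an Euler number on $N$.
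We never describe the fixed point set of $N$.
An index computation at an arbitrary fixed point shows that the zeros can be moved off this set, after which they come in orbits of size $p$.

The last step (Lemma~\ref{lem:euler}) and the twisted line bundles $\LL_j$ below are taken from \cite[\S3]{N1}.
Reducing a Fredholm map to the preimage of a finite dimensional subspace is a classical device of degree theory (see \cite{ET}), and $N$ is a simple instance of a virtual neighborhood in the sense of Y.~Ruan \cite{Ruan}.
The index in Lemma~\ref{lem:index} is the familiar virtual dimension of a moduli space of invariant solutions \cite{Ruan}, \cite[\S2]{N2}.
Our contribution is the observation that these elementary tools already give the whole theorem.

In \S\ref{sec:moduli} we recall the definition of the invariant and compute the index at a fixed point.
The two theorems are proved in \S\ref{sec:perturb}.

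\section{The parametrized moduli space}\label{sec:moduli}

\subsection{Seiberg-Witten invariants}\label{subsec:sw}

Fix an integer $r>4$.
We use connections and positive spinors of class $L^2_r$, and the gauge group $\G$ of class $L^2_{r+1}$, acting by $u(A,\phi)=(A-2u^{-1}du,u\phi)$.
Let $\PP$ be the Hilbert space of imaginary self-dual $2$-forms of class $L^2_{r-1}$.
Put
$$
Z=\{(A,\phi)\mid D_A\phi=0,\ \phi\neq0\},\qquad \N=Z/\G,
$$
and define
$$
\mu\colon\N\to\PP,\qquad \mu[A,\phi]=F_A^+-q(\phi),
$$
where $q$ is the usual quadratic map.
Thus $\mu^{-1}(\eta)$ is the moduli space of irreducible solutions of the Seiberg-Witten equations perturbed by $\eta$.
Reducible solutions occur only for $\eta$ in the closed affine subspace $\W=F_{A_0}^++i\im d^+$.
Let $U$ be the first Chern class of the line bundle $(Z\times\C)/\G\to\N$, where $u$ acts on $\C$ by its value at a base point.

We quote the following facts; see \cite[Chapters 4--6]{Morgan} and \cite[Chapter 2]{Nic}.
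\begin{enumerate}
\item[(a)] $\N$ is a Hilbert manifold, and $\mu$ is a smooth Fredholm map of index $d(c)$.
The kernel and cokernel of $d\mu$ at $[A,\phi]$ are naturally the first and second cohomology of the deformation complex
\begin{equation}\label{eq:complex}
i\Omega^0\longrightarrow i\Omega^1\oplus\Gamma(S^+)\longrightarrow i\Omega^+\oplus\Gamma(S^-),
\end{equation}
whose zeroth cohomology vanishes.
Up to terms of order zero, \eqref{eq:complex} is the direct sum of $D_A$ and the complex $i\Omega^0\to i\Omega^1\to i\Omega^+$ with maps $-2d$ and $d^+$.
\item[(b)] The preimage under $\mu$ of a compact subset of $\PP\setminus\W$ is compact.
\item[(c)] An orientation of $H^1(X;\R)\oplus H^+(X;\R)$ naturally determines an orientation of the real line bundle $\det d\mu$.
\item[(d)] If $b_+\geq2$ and $d(c)=2m\geq0$, then $\SW_X(c)=\langle U^m,[\mu^{-1}(\eta)]\rangle$ for every regular value $\eta\notin\W$ of $\mu$.
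\end{enumerate}

\subsection{The index at a fixed point}\label{subsec:index}

Suppose that $x_0\in X^G$.
The group $G$ acts on $\N$ and $\PP$, and $\mu$ is equivariant.
Since $G$ preserves the character $u\mapsto u(x_0)$ of $\G$, we have $G$-line bundles
$$
\LL_j=(Z\times\C_j)/\G
$$
over $\N$, each with first Chern class $U$.
The complex $G$-vector bundle
$$
\F=d_0\LL_0\oplus\dots\oplus d_{p-1}\LL_{p-1}
$$
has rank $m$, and $c_m(\F)=U^m$.
For $z\in\N^G$, put
$$
I(z)=\dim(\ker d\mu_z)^G-\dim(\coker d\mu_z)^G.
$$

\begin{Lemma}\label{lem:index}
For each $z\in\N^G$, there are $j$ and $l$ such that
$$
\dim_\R\F_z^G=2d_j,\qquad I(z)=2k_j^l-(1-b_1^G+b_+^G).
$$
\end{Lemma}

\begin{proof}
Write $z=[A,\phi]$.
The pair $g(A,\phi)$ is gauge equivalent to $(A,\phi)$, and $\G=\G_0\times\mathrm{U}(1)$.
So there is $u\in\G_0$ such that $\gamma=ug$ fixes $A$ and multiplies $\phi$ by a constant.
Again $\gamma^p\in\G_0$ fixes $A$, so $\gamma^p=1$, and the constant is $\zeta^j$ for some $j$.
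On the fiber of $\LL_n$ over $z$, we have
$$
g[A,\phi,w]=[\gamma A,\gamma\phi,\zeta^nw]=[A,\zeta^j\phi,\zeta^nw]=[A,\phi,\zeta^{n-j}w].
$$
This gives the first equality.

The automorphism $\zeta^{-j}\gamma$ fixes $(A,\phi)$.
It therefore acts on \eqref{eq:complex}, inducing the action of $g$ on the kernel and cokernel of $d\mu_z$.
Its invariant forms are the $G$-invariant forms, and its invariant spinors are the $\zeta^j$-eigenvectors of $\gamma$.
Terms of order zero are compact and do not affect the index of the invariant subcomplex.
Hence (a) gives
$$
I(z)=2k-(1-b_1^G+b_+^G),
$$
where $k$ is the complex index of $D_A$ on the $\zeta^j$-eigenspaces of $\gamma$.

Each $\gamma^nA_0$ is gauge equivalent to $A_0$, so the average $A'=\frac1p\sum_{n=0}^{p-1}\gamma^nA_0$ lies in $A_0+i\ker d$.
It is fixed by $\gamma$, so $[A']\in J_l$ for some $l$.
Since $D_A-D_{A'}$ has order zero and commutes with $\gamma$, we have $k=k_j^l$.
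\end{proof}

\section{$G$-equivariant perturbation and the proofs}\label{sec:perturb}

\subsection{Euler numbers modulo $p$}\label{subsec:euler}

Let $V$ be an oriented real vector bundle of rank $n$ over an oriented $n$-manifold $N$ without boundary, and let $s$ be a section with compact zero set.
The {\it Euler number} $e(s)$ is the signed count of the zeros of any transverse section which agrees with $s$ outside a compact set.
It is unchanged by homotopies whose zeros stay in a compact set.

\begin{Lemma}\label{lem:euler}
Suppose that $G$ acts on $V\to N$, preserving the orientations if $p$ is odd, and that $s$ is equivariant.
If $\dim(T_zN)^G<\dim V_z^G$ for all $z\in N^G$, then $e(s)\equiv0\pmod p$.
\end{Lemma}

\begin{proof}
Over the closed submanifold $N^G$, the section $s$ takes values in the subbundle $V^G$, whose rank exceeds the dimension of the base on every component.
By the transversality theorem, $V^G$ has a compactly supported section $\sigma$ such that $s+\sigma$ has no zero on $N^G$.
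Extend $\sigma$ to a compactly supported section of $V$ and average it over $G$; this does not change it on $N^G$.

Now $s+\sigma$ is equivariant, and its zero set is a compact subset of $N'=N\setminus N^G$.
As $p$ is prime, $G$ acts freely on $N'$, so $s+\sigma$ descends to a section of the vector bundle $(V|_{N'})/G\to N'/G$.
Make this section transverse by a compactly supported perturbation, and pull the perturbation back to $N$.
The zeros then form orbits of size $p$.
If $p$ is odd, the points of an orbit have the same sign, and if $p=2$, signs do not matter.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} when $X^G\neq\emptyset$}\label{subsec:proof}

Since $b_+^G\geq1$, there is a non-zero invariant harmonic self-dual form $\omega$.
Then $\eta=F_{A_0}^++i\omega$ is invariant and lies outside $\W$, so $\mu^{-1}(\eta)$ is compact by (b).
For a finite dimensional subspace $E\subset\PP$, consider the condition
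\begin{equation}\label{eq:trans}
\im d\mu_z+E=\PP.
\end{equation}
Since $\mu$ is Fredholm, this condition is open in $z$, and each $z$ satisfies it for some $E$.
By compactness, a single $E$ works for all $z\in\mu^{-1}(\eta)$.
Adding its translates, we may take $E$ to be $G$-invariant.

Let $B\subset E$ be a small invariant open ball about $0$, and put
$$
N=\mu^{-1}(\eta+B),\qquad f=\mu-\eta\colon N\to B.
$$
If $B$ is small enough, then $\eta+B$ misses $\W$, and \eqref{eq:trans} holds on all of $N$.
Indeed, by (b), any sequence $z_n$ with $\mu(z_n)\to\eta$ accumulates at a point of $\mu^{-1}(\eta)$.
So $f$ is proper, and by the implicit function theorem $N$ is a $G$-manifold of dimension $2m+\dim E$, with natural exact sequences
\begin{equation}\label{eq:exact}
0\to\ker d\mu_z\to T_zN\xrightarrow{\,df_z\,}E\to\coker d\mu_z\to0.
\end{equation}
In particular $\det TN\cong\det d\mu\otimes\det E$, so (c) and an orientation of $E$ orient $N$.
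When $p$ is odd, $G$ preserves the orientation of every real representation, and hence it preserves those of $E$ and $N$.

Consider the equivariant section $s=(f,0)$ of the bundle $V=E\oplus\F|_N$, whose real rank is $\dim N$.
Its zero set is the compact set $\mu^{-1}(\eta)$.
To compute $e(s)$, choose a regular value $y\in B$ of $f$, and a section $t$ of $\F|_N$ whose restriction to $f^{-1}(y)$ is transverse to zero.
Neither needs to be $G$-invariant.
By \eqref{eq:exact}, $\eta+y$ is a regular value of $\mu$, and $f^{-1}(y)=\mu^{-1}(\eta+y)$ as oriented manifolds.
The zeros of the homotopy $(f-\tau y,\tau t)$, $0\leq\tau\leq1$, stay in the compact set $f^{-1}([0,1]y)$.
Hence (d) gives
$$
e(s)=e(f-y,t)=\langle c_m(\F),[\mu^{-1}(\eta+y)]\rangle=\SW_X(c).
$$

Finally, let $z\in N^G$.
Taking invariant parts in \eqref{eq:exact}, and then using Lemma~\ref{lem:index} and \eqref{eq:ineq}, we obtain
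$$
\dim(T_zN)^G=\dim E^G+I(z)<\dim E^G+\dim_\R\F_z^G=\dim V_z^G.
$$
By Lemma~\ref{lem:euler}, $p$ divides $e(s)=\SW_X(c)$.
\qed

\subsection{The case of a free action}\label{subsec:free}

If $X^G=\emptyset$, the hypothesis of Theorem~\ref{thm:main} cannot hold, as was noticed in \cite[\S3(iv)]{N1}.
This can be seen by a summation.
The map $X\to X/G$ is a $p$-fold covering, and $1-b_1+b_+=\frac12(\chi+\Sign)$ is multiplicative under coverings.
Thus $1-b_1+b_+=p(1-b_1^G+b_+^G)$.
Adding the inequalities \eqref{eq:ineq} for $l=0$ and $j=0,\dots,p-1$ gives
$$
2\ind_\C D_{A_0}<d(c)+1-b_1+b_+,
$$
contrary to \eqref{eq:d}.
This completes the proof of Theorem~\ref{thm:main}.
\qed

\subsection{Proof of Theorem~\ref{thm:odd}}

The lift $i\hat g$ has square $1$, so it makes $c$ a $G$-equivariant $\Spinc$-structure.
It acts on connections exactly as $\hat g$ does, while the eigenvalues $i$ and $-i$ on spinors become $-1$ and $1$.
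The numbers $(k_0^l,k_1^l)$ for the new lift are therefore the numbers $(k_3^l,k_1^l)$ for the old one.
Apply Theorem~\ref{thm:main} with the partition $(d_3,d_1)$.
\qed

\end{document}
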